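\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{que}{Question}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\def\C{\mathbb{C}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{The question of Norton--Sullivan in the algebraic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norton and Sullivan asked for natural geometric conditions on a diffeomorphism of $\T^2$ under which a semi-conjugacy to a minimal translation, homotopic to the identity, must be a homeomorphism. By work of Wang--Zhang and Wang--Yang, neither smoothness nor analyticity is enough. We prove that algebraicity is not enough either. There is a minimal area-preserving \emph{birational} diffeomorphism of $\T^2$ with such a semi-conjugacy, no fibre of which is a point. The same happens for an automorphism of a real projective K3 surface. The examples are found inside explicit finite-dimensional families, by choosing the rotation vector. They occur, at almost every small coupling, in every family made of two non-constant analytic shears and a translation, such as the kicked Harper family. All these families also contain minimal weakly mixing maps.
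\end{abstract}
\maketitle

\section{Introduction}

By Poincar\'e's theorem, a circle homeomorphism without periodic points has an irrational rotation as a factor. Denjoy \cite{D} proved that a $C^2$ diffeomorphism of this kind is conjugate to the rotation. On the two-torus the situation is different. For every $\epsilon>0$ there are $C^{3-\epsilon}$ diffeomorphisms which are semi-conjugate but not conjugate to a minimal translation. Those of McSwiggen \cite{McS} have wandering domains, and those of Passeggi and Sambarino \cite{PS} are minimal. In the opposite direction, Norton and Sullivan \cite{NS} excluded round wandering domains for $C^3$ maps of Denjoy type (see also \cite{Na,Me}). They raised the following problem, in which $T_\omega(z)=z+\omega$.

\begin{que}[Norton and Sullivan]\label{q:NS}
Let $f$ be a diffeomorphism of $\T^2$ with $hf=T_\omega h$, where $T_\omega$ is minimal and $h$ is continuous and homotopic to the identity. Is there a natural geometric condition on $f$, such as smoothness, which implies that $h$ is a homeomorphism?
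\end{que}

Wang and Zhang \cite{WZ} showed that it does not suffice for $f$ to be $C^\infty$, and Wang and Yang \cite{WY} that it does not suffice for $f$ to be real-analytic. Both papers use the method of Anosov and Katok \cite{AK,FK}, the second in the analytic form of \cite{BK}. One class of higher regularity remains. The torus $\T^d=\{|X_1|=\dots=|X_d|=1\}$ is a real algebraic variety, and a diffeomorphism is \emph{birational} if it and its inverse are given by rational functions without poles on $\T^d$. In this article we show that Denjoy's theorem fails in this class too.

Let us call a diffeomorphism of $\T^d$ a \emph{Norton--Sullivan counter-example} if it preserves a smooth volume, is minimal and uniquely ergodic, is semi-conjugate to a minimal translation by a map homotopic to the identity, and is not topologically conjugate to any translation.

\begin{thm}\label{t:bir}
For every $d\ge2$, there is a birational diffeomorphism of $\T^d$ which is a Norton--Sullivan counter-example.
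\end{thm}

For $d=2$ the map is $(X,Y)\mapsto(X',Y')$, where
\begin{equation}\label{e:bir}
X'=e^{2\pi i\alpha_1}X\,\frac{1+\lambda_1Y}{1+\lambda_1/Y},\qquad
Y'=e^{2\pi i\alpha_2}Y\,\frac{1+\lambda_2X'}{1+\lambda_2/X'},
\end{equation}
for suitable real $\alpha_1,\alpha_2,\lambda_1,\lambda_2$. This is a case of a more general phenomenon. Put $\ex(t)=e^{2\pi it}$, and consider on $\T^2=\R^2/\Z^2$ the maps
\begin{equation}\label{e:fam}
f_{\alpha,\lambda}(x,y)=\big(x',\,y+\alpha_2+\psi_{\lambda_2}(x')\big),\qquad x'=x+\alpha_1+\phi_{\lambda_1}(y),
\end{equation}
where the two shears are of one of the following types:
\begin{enumerate}
\item[(L)] $\phi_s=s\phi$ and $\psi_s=s\psi$, where $\phi,\psi$ are \emph{any} non-constant real-analytic $1$-periodic functions of mean zero;
\item[(M)] $\phi_s(t)=\psi_s(t)=\frac1{2\pi i}\big(\log(1+s\ex(t))-\log(1+s\ex(-t))\big)$, where $|s|<1$.
\end{enumerate}
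Type (M) is \eqref{e:bir}, with $X=\ex(x)$ and $Y=\ex(y)$. Type (L) with $\phi=\psi=\sin2\pi t$ is the kicked Harper model (see \cite{JKT}) with a drift $\alpha$.

\begin{thm}\label{t:fam}
For every family \eqref{e:fam} of type {\rm(L)} or {\rm(M)} there is $r>0$ such that the following holds for Lebesgue almost every $\lambda\in[-r,r]^2$.
\begin{enumerate}
\item[(1)] For every $\varepsilon>0$ there is $\omega$ such that $f_{\omega,\lambda}$ is a Norton--Sullivan counter-example and every fibre of the semi-conjugacy is $\varepsilon$-dense in $\T^2$.
\item[(2)] There is $\omega$ such that $f_{\omega,\lambda}$ is minimal, uniquely ergodic and weakly mixing.
\end{enumerate}
\end{thm}

The maps \eqref{e:bir} have complex points of indeterminacy. Even these can be removed.

\begin{thm}\label{t:K3}
There is a real projective K3 surface, whose real locus consists of two tori, with a real automorphism which is a Norton--Sullivan counter-example on each of them. There is also such a surface with a real automorphism which is minimal, uniquely ergodic and weakly mixing on each of them.
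\end{thm}

The closest results in real algebraic dynamics go the other way. Using KAM theory, Moncet \cite{Mo} found birational diffeomorphisms of the torus, and Cao \cite{Cao} automorphisms of real projective K3 surfaces, which are analytically conjugate to translations on the real locus although their complex dynamics is complicated. To our knowledge, no birational Norton--Sullivan counter-example was known, and no minimal weakly mixing birational diffeomorphism of $\T^2$.

Birational diffeomorphisms are dense among the diffeomorphisms of $\T^2$ \cite{KM}, but this does not help, since the degree is unbounded along an Anosov--Katok construction. We have to stay in one finite-dimensional family, where the conjugacies cannot be chosen. So we only move the rotation vector. Suppose that $f_{\alpha,\lambda}$ is linearizable. We show that when $\alpha$ is moved towards a nearby resonance of high order, the linearizing map gets composed with a rapidly oscillating shear. We do not control the profile of this shear. But it can be made almost horizontal or almost vertical, and its amplitude can be tuned by the distance to the resonance. This is enough to collapse points in alternating directions, which is also the role of the shears in \cite{WY}. The main difficulty is to prove that the shear is really there at every stage, however distorted the earlier conjugacies are. For this we keep the whole family in $\lambda$ linearizable, compute at a parameter where one of the two couplings vanishes, and carry the resulting lower bound to almost every $\lambda$ by potential theory.

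Several of these ideas have precedents. Exotic maps were obtained in a fixed one-dimensional family, by successive changes of the rotation number, by Arnold \cite{Ar}, Herman \cite{H}, and Avila, Buff and Ch\'eritat \cite{ABC}. Resonances replace periodic approximations in the fibred Anosov--Katok method of Karaliolios; see \cite{KXZ}. Potential theory in the parameter was applied to small divisors by P\'erez-Marco \cite{PM}. The normal forms of Section 2.3 are versions of classical results \cite{Ar,Ne}, and we prove them in the form we need.

Our rotation vectors come from repeated, exponentially close approaches to resonances, and our maps preserve area. The following algebraic versions of questions in \cite{WY,NS} are therefore not settled here.

\begin{que}
Can a birational Norton--Sullivan counter-example have a Diophantine rotation vector? Can a birational diffeomorphism as in Question \ref{q:NS} have a wandering domain?
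\end{que}

The plan is as follows. Section 2 contains the notation, the normal forms and an estimate of Fourier coefficients. In Section 3 we describe the linearizing map near a resonance. The theorems are proved in Section 4.

\section{Preliminary}

\subsection{Mean displacement and semi-conjugation}
We use the same letter for a torus map homotopic to the identity and for a chosen lift $F=\Id+v$, where $v$ is $\Z^2$-periodic. The \emph{mean displacement} of $F$ is $\int_{\T^2}v$. For area-preserving maps it is additive under composition, hence invariant under conjugation. We call a diffeomorphism \emph{exact} if its Jacobian is $1$ and its mean displacement is $0$. The time-one map of a periodic divergence-free field of mean zero is exact. A set is \emph{$\varepsilon$-dense} if it meets every closed ball of radius $\varepsilon$.

\begin{lem}\label{l:nonconj}
Let $f$ be a minimal homeomorphism of $\T^d$ with $hf=T_\omega h$, where $h$ is continuous and homotopic to the identity. Then $T_\omega$ is minimal. If $h$ is not injective, then $f$ is not conjugate to a translation.
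\end{lem}
\begin{proof}
The map $h$ is onto, so $T_\omega$ is minimal. Suppose $f=gT_\beta g^{-1}$. Then $z\mapsto hg(z)-hg(0)$ is additive on the dense subgroup $\Z\beta$. It is thus an endomorphism of $\T^d$ of degree $\pm1$, and $h$ is injective.
\end{proof}

\subsection{Analytic norms}
Let $B_\rho=\{z\in\C^2:|\mathrm{Im}\,z_1|,|\mathrm{Im}\,z_2|<\rho\}$. Our maps depend on a parameter in a convex open subset $\Omega$ of some $\C^q$, invariant under complex conjugation. A map ``on $B_\rho$'' is understood to be holomorphic on $B_\rho\times\Omega$ and real for real arguments. For periodic $u$ we write $|u|_\rho=\sup_{B_\rho\times\Omega}|u|$. Identities between such maps need only be checked for real arguments.

Let $\|t\|$ be the distance from $t$ to $\Z$, and $|m|=|m_1|+|m_2|$. For $\beta\in\R^2\setminus\Q^2$, the group $\mathcal R(\beta)=\{m\in\Z^2:m\cdot\beta\in\Z\}$ has rank at most one. We say that $\beta$ is \emph{of type} $(\gamma,\tau)$, where $0<\gamma\le\frac12$ and $\tau>0$, if
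\[
\|m\cdot\beta\|\ge\gamma|m|^{-\tau}\quad\text{for all }m\in\Z^2\setminus\mathcal R(\beta).
\]
If moreover $\mathcal R(\beta)=\{0\}$, then $\beta$ is \emph{Diophantine}. A \emph{resonant field} is a periodic divergence-free field $w$ with Fourier spectrum in $\mathcal R(\beta)\setminus\{0\}$. If $\mathcal R(\beta)=\Z k$, it has the form $w(z)=W(k\cdot z)v$ with $k\cdot v=0$.

\subsection{Normal forms}
In this subsection $\beta$ is of type $(\gamma,\tau)$, $0<\rho\le1$, and $F$ is a map on $B_\rho$ with Jacobian $1$ of the form
\begin{equation}\label{e:form}
F=T_\beta+\delta+w+u.
\end{equation}
Here $\delta\in\C^2$ depends only on the parameter, $w$ is a resonant field, and $u$ is periodic of mean zero. We assume $|u|_\rho\le\epsilon$ and $\sup_\Omega|\delta|+|w|_\rho+\epsilon\le b$.

\begin{lem}\label{l:step}
There is $\nu=\nu(\tau)\geq1$ with the following property. Let $0<\sigma<\rho$ and $M=(\gamma\sigma)^{-\nu}$, and suppose $Mb\le1$. Then there is an exact $\Theta:B_{\rho-\sigma}\to B_\rho$ such that $\Theta^{-1}F\Theta=T_\beta+\delta+w^++u^+$ is of the form \eqref{e:form} on $B_{\rho-\sigma}$, with
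\[
|\Theta-\Id|_{\rho-\sigma}\le M\epsilon,\qquad |w^+-w|_{\rho-\sigma}\le M\epsilon,\qquad |u^+|_{\rho-\sigma}\le Mb\epsilon .
\]
At any parameter where $u\equiv0$, we have $\Theta=\Id$ and $u^+\equiv0$.
\end{lem}
\begin{proof}
We write $O(x)$ for a term bounded by $(\gamma\sigma)^{-C(\tau)}x$. Each estimate below is a Cauchy estimate or a termwise estimate of a Fourier series, and uses up a fixed small fraction of the width $\sigma$. If $\nu$ is large, all terms $O(b)$ are much smaller than $\sigma$, so the compositions are defined.

Since $\det(I+Dw+Du)=1$ and $\dv w=\det Dw=0$, we have $\dv u=O(b\epsilon)$. The field $u_0=u-\nabla\Delta^{-1}\dv u$ is divergence-free, has mean zero, and equals $u+O(b\epsilon)$. Let $u_1$ be the part of its Fourier series with spectrum in $\mathcal R(\beta)$, and put $w^+=w+u_1$. The equation
\[
\xi(z+\beta)-\xi(z)=u_0(z)-u_1(z)
\]
has a solution $\xi=O(\epsilon)$ with spectrum outside $\mathcal R(\beta)$, and $\xi$ is divergence-free. Let $\Theta$ be its time-one map. Then $\Theta^{\pm1}=\Id\pm\xi+O(\epsilon^2)$, and
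\[
\Theta^{-1}F\Theta(z)=F(z)+\xi(z)-\xi(z+\beta)+O(b\epsilon)=z+\beta+\delta+w^+(z)+O(b\epsilon).
\]
The remainder $u^+$ has mean zero because the mean displacement is unchanged. The last assertion is clear from the construction.
\end{proof}

\begin{lem}\label{l:iter}
\begin{enumerate}
\item[(1)] Let $N\geq1$ be an integer and $M=(2N/\gamma\rho)^{\nu}$, and suppose $9M^2b\le1$. Then the conclusions of Lemma \ref{l:step} hold on $B_{\rho/2}$ with the bounds
\[
|\Theta-\Id|_{\rho/2}\le2M\epsilon,\qquad|w^+-w|_{\rho/2}\le2M\epsilon,\qquad|u^+|_{\rho/2}\le3^{-N}\epsilon .
\]
\item[(2)] There is $\nu'=\nu'(\tau)$ with the following property. If $\beta$ is Diophantine, $\delta=0$ and $\epsilon\le(\gamma\rho)^{\nu'}$, then there is an exact $\Xi$ on $B_{\rho/2}$ with $F\Xi=\Xi T_\beta$ and $|\Xi-\Id|_{\rho/2}\le\sqrt\epsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply Lemma \ref{l:step} $N$ times with $\sigma=\rho/2N$. By induction, after $j$ steps the remainder is at most $3^{-j}\epsilon$ and the resonant field has changed by at most $2M\epsilon$. Indeed, $b$ can then be replaced by $3Mb$ in the next step, and $M\cdot3Mb\le\frac13$.

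(2) Here $w=0$. Apply Lemma \ref{l:step} for $j=0,1,\dots$ with $\sigma_j=2^{-j-2}\rho$ and $b_j=\epsilon_j=\epsilon^{(3/2)^j}$. If $\nu'$ is large, then $M_j\le\epsilon_j^{-1/4}$ for all $j$. Hence $M_j\epsilon_j^2\le\epsilon_{j+1}$ and $\sum M_j\epsilon_j\le\sqrt\epsilon$. By Montel's theorem, a subsequence of $\Theta_0\cdots\Theta_j$ converges to the required map.
\end{proof}

\subsection{Shear families}
For Theorem \ref{t:K3} we must allow more parameters. Let $U\subset\R^2$ be open and non-empty, and let $\Lambda=[-r,r]^p$ with $p\ge2$ and $0<r<1$. We write $\Lambda_\rho$ for the $\rho$-neighbourhood of $\Lambda$ in $\C^p$, for the maximum norm.

\begin{defn}
A \emph{shear family} is a family of area-preserving diffeomorphisms $f_{\alpha,\lambda}$ of $\T^2$, homotopic to the identity and real-analytic in $(\alpha,\lambda,z)$ near $U\times\Lambda\times\R^2$, such that:
\begin{enumerate}
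\item[(i)] the mean displacement of $f_{\alpha,\lambda}$ is $\alpha$;
\item[(ii)] for $\lambda_3=\dots=\lambda_p=0$ it is a family \eqref{e:fam} of type (L) or (M).
\end{enumerate}
A vector $\alpha\in U$ is \emph{admissible} if it is Diophantine and there are exact diffeomorphisms $H_{\alpha,\lambda}$, real-analytic in $(\lambda,z)$ near $\Lambda\times\R^2$, such that $f_{\alpha,\lambda}H_{\alpha,\lambda}=H_{\alpha,\lambda}T_\alpha$ for \emph{all} $\lambda\in\Lambda$. The set of admissible vectors is denoted by $\mathcal A$.
\end{defn}

The map $H_{\alpha,\lambda}$ is unique, because a homeomorphism commuting with a minimal translation is a translation.

\begin{lem}\label{l:adm}
After decreasing $r$, the set $\mathcal A$ has positive Lebesgue measure.
\end{lem}
\begin{proof}
Take a compact subset of $U$ of positive measure which consists of Diophantine vectors of one type. Since $f_{\alpha,0}=T_\alpha$, Lemma \ref{l:iter}(2) applies to every $\alpha$ in this set, with $\Omega$ a fixed small polydisc around $0\in\C^p$.
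\end{proof}

The next estimate is the source of all our lower bounds. In case (L) let $1/\ell$ be the least period of $\phi$. In case (M) let $\ell=1$.

\begin{lem}\label{l:four}
Let $\alpha$ be Diophantine, and let $\Phi_s$ be the analytic solution of mean zero of $\Phi_s(y+\alpha_2)-\Phi_s(y)=\phi_s(y)$. Let $a\ge1$ be an integer, with $a=1$ in case {\rm(M)}, and put
\[
c_n(s)=\int_0^1\ex\big(a\Phi_s(y)-ny\big)\,dy .
\]
Then for each $\rho\in(0,1)$ we have $\max_{s\in\C,\,|s|\le\rho}|c_n(s)|\ge e^{-n^2}$ for all large $n\in\ell\N$.
\end{lem}
\begin{proof}
\emph{Case} (M). Let $q=\ex(\alpha_2)$. Then $\ex(\Phi_s(y))=E_+(s\ex(y))E_-(s\ex(-y))$, where
\[
E_\pm(t)=\exp\Big(\pm\sum_{j\ge1}\frac{(-1)^{j-1}t^j}{j(q^{\pm j}-1)}\Big),\qquad|t|<1 .
\]
The coefficient of $s^n$ in $c_n$ is therefore the coefficient of $t^n$ in $E_+$. Since $E_+(qt)=(1+t)E_+(t)$, it equals $\prod_{j=1}^n(q^j-1)^{-1}$. Cauchy's inequality gives $\max|c_n|\ge(\rho/2)^n$.

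\emph{Case} (L). Here $\Phi_s=s\Phi$ with $\Phi$ non-constant. Choose a non-trivial compact interval $I\subset\Phi(\R)$ of regular values. Let $y_1,\dots,y_J:I\to\R$ represent the inverse branches of $\Phi:\R/\Z\to\R$ over $I$. Take a smooth $\kappa\ge0$, $\kappa\not\equiv0$, supported in the interior of $I$, and put $g_n(t)=\kappa(t)\ex(ny_1(t))$. Then
\begin{equation}\label{e:RL}
\int_0^1g_n(\Phi(y))\,\ex(-ny)\,dy=\sum_{j=1}^J\int_I\kappa\,|y_j'|\,\ex\big(n(y_1-y_j)\big)\,dt .
\end{equation}
If the analytic function $y_1-y_j$ is not constant, the $j$-th term tends to $0$ by the Riemann--Lebesgue lemma. If it is constant, this constant is a period of $\Phi$, hence of $\phi$, and $\ex(n(y_1-y_j))=1$ for $n\in\ell\N$. This happens at least for $j=1$. So \eqref{e:RL} has a positive limit along $\ell\N$.

The functions $g_n$ are uniformly bounded and $Cn$-Lipschitz. By Jackson's theorem, $g_n$ is within $o(1)$ on $\Phi(\R)$ of a polynomial of degree at most $D=\lfloor n^{3/2}\rfloor$. These polynomials are uniformly bounded on a fixed interval, so their coefficients are at most $C^D$. On the other hand, Cauchy's inequality for $c_n^{(j)}(0)$ gives
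\[
\Big|\int_0^1\Phi(y)^j\,\ex(-ny)\,dy\Big|\le C^j\,j!\,\max_{|s|\le\rho}|c_n(s)| .
\]
Hence $\max|c_n|\ge C^{-D}/D!$ with a larger constant $C$, and this exceeds $e^{-n^2}$ for large $n$.
\end{proof}

\section{A crucial lemma}

Fix a shear family. The following lemma replaces the free choice of conjugacies in the Anosov--Katok method. Let $e_1,e_2$ be the standard basis of $\R^2$.

\begin{lem}\label{l:crucial}
Let $\alpha\in\mathcal A$ and $i\in\{1,2\}$. There are an infinite set $\mathcal N\subset\N$, an integer $a\ge1$, a constant $c>0$ and a Lebesgue null set $E(\alpha,i)\subset\Lambda$ with the following property. For $n\in\mathcal N$ put $v_n=e_i-\frac an e_{3-i}$. There are $k_n\in\Z^2$ with $k_n\cdot v_n=0$ and $k_n\cdot e_{3-i}\ge n/a$, and real $1$-periodic functions $P_{n,\lambda}$ $(\lambda\in\Lambda)$ of mean zero, such that:
\begin{enumerate}
\item[(1)] $P_{n,\lambda}$ extends holomorphically to $|\mathrm{Im}\,t|<3$, where $|P_{n,\lambda}|\le e^{-cn}$;
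\item[(2)] if $\lambda\notin E(\alpha,i)$, then $\max_\R|P_{n,\lambda}|\ge e^{-n^3}$ for all large $n\in\mathcal N$;
\item[(3)] for every integer $Q\in[e^{\sqrt n},e^{n^4}]$ there is $\alpha'=\alpha'(n,Q)\in\mathcal A$, with coordinates in $\Q+\Q\alpha_1+\Q\alpha_2$, such that
\[
\alpha'=\alpha+o(1),\qquad H_{\alpha,\lambda}^{-1}H_{\alpha',\lambda}(z)=z+Q\,P_{n,\lambda}(k_n\cdot z)\,v_n+o(1)
\]
as $n\to\infty$, uniformly in $Q$, $\lambda\in\Lambda$ and $z\in\R^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat $i=1$, and give the changes for $i=2$ at the end. Positive constants $c,C,C_1$ may depend on $\alpha$ and on the family, but not on $n$ or $Q$. The integer $n$ is always large. Let $\alpha$ be of type $(\gamma_0,\tau_0)$.

\medskip\noindent\textbf{Step 1: the resonances.}
Let $\dot\psi=\partial_s\psi_s|_{s=0}$. Let $a\ge1$ be the least integer for which $\dot\psi_a:=\int_0^1\dot\psi(x)\ex(-ax)\,dx\ne0$. In case (M) we have $a=1$. For every irrational $\vartheta$ and real $x$, there are infinitely many $j\in\N$ with $\|j\vartheta+x\|<3/j$ \cite[Theorem 440]{HW}. Hence there is an infinite set $\mathcal N\subset\ell\N$, and for $n\in\mathcal N$ a vector $\beta=(\beta_1,\alpha_2)$, with
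\[
a\beta_1+n\alpha_2\in\Z,\qquad|\beta_1-\alpha_1|\le C/n .
\]
For $m\in\Z^2$ we have
\begin{equation}\label{e:cong}
a\,m\cdot\beta\equiv(am_2-nm_1)\alpha_2\pmod1 .
\end{equation}
Therefore $\mathcal R(\beta)=\Z k$, where $k=k_n$ is $(a,n)$ divided by a positive divisor of $a$. We write $k'=k\cdot e_1\in[1,a]$.

By \eqref{e:cong}, $\|m\cdot\beta\|\ge c(n|m|)^{-\tau_0}$ for $m\notin\mathcal R(\beta)$. If $0<|m|^{\tau_0+1}\le cn$, comparison with $\alpha$ gives $\|m\cdot\beta\|\ge\frac12\gamma_0|m|^{-\tau_0}$. For all other $m\neq0$ we have $n\le C|m|^{\tau_0+1}$. So $\beta$ is of a type $(\gamma,\tau)$ which does not depend on $n$.

\medskip\noindent\textbf{Step 2: the normal form.}
Fix a small $\rho>0$ such that the composition
\[
F=H_{\alpha,\lambda}^{-1}\,f_{\alpha+te_1,\lambda}\,H_{\alpha,\lambda}
\]
is defined and holomorphic for $z\in B_{2\rho}$, $\lambda\in\Lambda_{2\rho}$ and $|t|<2\rho$. It equals $T_\alpha$ at $t=0$. Substitute $t=\beta_1-\alpha_1+\zeta\alpha_1e^{-\sqrt n}$, and take $(\lambda,\zeta)\in\Omega=\Lambda_\rho\times\{|\zeta|<2\}$ as the parameter. Then $F$ is of the form \eqref{e:form}, with
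\[
\delta=\zeta\alpha_1e^{-\sqrt n}e_1,\qquad w=0,\qquad|u|_\rho\le C/n .
\]
Apply Lemma \ref{l:iter}(1) with $N=\lfloor n^{1/(3\nu)}\rfloor$, so that $M\le Cn^{1/3}$. The new remainder is at most $3^{-N}$. The new resonant field is at most $1$ on $B_{\rho/2}$. Its frequencies have size at least $n/a$, so it is at most $e^{-cn}$ on $B_{\rho/4}$. Thus on $B_{\rho/4}$ we may take $b=e^{-n^c}$ and apply Lemma \ref{l:iter}(1) again, now with $N=n^5$. Let $\Theta$ be the composition of the two conjugacies. Renaming $w$ and $u$, we obtain
\begin{equation}\label{e:nf}
\Theta^{-1}F\Theta=T_\beta+\delta+w+u,\qquad|\Theta-\Id|_{\rho/8}=o(1),\quad|w|_{\rho/8}\le1,\quad|u|_{\rho/8}\le e^{-n^5}.
\end{equation}
Write $w=v_n\sum_{j\ne0}W_j(\lambda,\zeta)\,\ex(jk\cdot z)$. Then $|W_j|\le e^{-cn|j|}$ on $\Omega$. Define
\[
P_{n,\lambda}(t)=\sum_{j\ne0}\frac{W_j(\lambda,0)}{2\pi i\,j\,k'\alpha_1}\,\ex(jt).
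\]
This function is holomorphic in $\lambda\in\Lambda_\rho$, and it satisfies the bound in (1) for all these $\lambda$, with a smaller $c$.

\medskip\noindent\textbf{Step 3: linearization next to the resonance.}
Given $Q$, put $\zeta=e^{\sqrt n}/Q\in(0,1]$ and $\alpha'=\beta+\delta=\beta+(\alpha_1/Q)e_1$. Thus $F=H_{\alpha,\lambda}^{-1}f_{\alpha',\lambda}H_{\alpha,\lambda}$. By \eqref{e:cong},
\[
aQ\,m\cdot\alpha'\equiv am_1\alpha_1+Q(am_2-nm_1)\alpha_2\pmod1 .
\]
As $n\le Q$, it follows that $\alpha'$ is Diophantine of type $(Q^{-C},\tau_0)$. Let $\theta=k'\alpha_1/Q$, so that $k\cdot\alpha'\equiv\theta\pmod1$, and put
\[
\chi(z)=v_n\sum_{j\ne0}\frac{W_j(\lambda,\zeta)}{\ex(j\theta)-1}\,\ex(jk\cdot z),\qquad S=\Id+\chi .
\]
Since $k\cdot v_n=0$, the map $S$ is exact, $S^{-1}=\Id-\chi$, and $(T_{\alpha'}+w)\circ S=S\circ T_{\alpha'}$.

On $B_{\rho/16}\times\Lambda_{\rho/2}$, the field $\chi$ and its first derivatives in $(z,\lambda)$ are bounded by $Q^{C_1}$. It is real for real arguments. So for $\rho'=Q^{-C_1-1}$ and $\lambda\in\Lambda_{\rho'}$ we have $S(B_{\rho'})\subset B_{\rho/32}$. Hence, on $B_{\rho'}\times\Lambda_{\rho'}$,
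\[
\big|S^{-1}\Theta^{-1}F\Theta S-T_{\alpha'}\big|\le CQ^{C_1}e^{-n^5}\le e^{-n^5/2}.
\]
Because $Q\le e^{n^4}$, this is smaller than any fixed power of $1/Q$. Lemma \ref{l:iter}(2), with parameter set $\Lambda_{\rho'}$, gives an exact linearizing map $\Xi$ with $|\Xi-\Id|\le e^{-n^5/4}$. So $\alpha'$ is admissible, $H_{\alpha',\lambda}=H_{\alpha,\lambda}\Theta S\Xi$, and for real arguments
\[
H_{\alpha,\lambda}^{-1}H_{\alpha',\lambda}=\Theta S\Xi=\Id+\chi+o(1).
\]

It remains to compare $\chi$ with $QP_{n,\lambda}(k\cdot z)v_n$. The difference of their $j$-th coefficients is
\[
\frac{W_j(\lambda,\zeta)-W_j(\lambda,0)}{2\pi ij\theta}+W_j(\lambda,\zeta)\Big(\frac1{\ex(j\theta)-1}-\frac1{2\pi ij\theta}\Big).
\]
By the Schwarz lemma, the first term is at most $C\zeta Qe^{-cn|j|}=Ce^{\sqrt n-cn|j|}$. The bracket is at most $C$ if $|j\theta|\le\frac12$. Otherwise $n\le Q\le C|j|$, and the Diophantine property of $\alpha'$ bounds the bracket by $C|j|^C$. So the sum over $j\neq0$ of these differences, in modulus, tends to $0$. This proves (3).

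\medskip\noindent\textbf{Step 4: a lower bound at some complex parameter.}
Let $\zeta=0$, and let $\lambda$ lie in the compact set
\[
K=\{\lambda\in\C^p:|\lambda_1|,|\lambda_2|\le\rho/2,\ \lambda_3=\dots=\lambda_p=0\}\subset\Lambda_\rho .
\]
Put $\eta_n=e^{-n^5}+\max_{\lambda\in K}\max_\R|P_{n,\lambda}'|$ and $L=(L_1,L_2)=H_{\alpha,\lambda}\Theta$. We have $w=k'\alpha_1P'_{n,\lambda}(k\cdot z)v_n$, and $DL$ is bounded on $B_{\rho/16}$ uniformly in $n$. So \eqref{e:nf} gives
\begin{equation}\label{e:almost}
|f_{\beta,\lambda}(L(z))-L(z+\beta)|\le C\eta_n\qquad(z\in\R^2,\ \lambda\in K).
\end{equation}
By \eqref{e:fam}, the second component of this difference is
\[
\psi_{\lambda_2}\big(L_1+\beta_1+\phi_{\lambda_1}(L_2)\big)-\big(L_2\circ T_\beta-L_2-\alpha_2\big).
\]
The last bracket has no Fourier coefficient at $(a,n)$, because $(a,n)\in\mathcal R(\beta)$. Hence
\[
J(\lambda_1,\lambda_2):=\int_{\T^2}\psi_{\lambda_2}\big(L_1+\beta_1+\phi_{\lambda_1}(L_2)\big)\,\ex(-ax-ny)\,dx\,dy
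\]
is holomorphic and satisfies $|J|\le C\eta_n$ on $K$.

When $\lambda_2=0$, uniqueness gives $H_{\alpha,\lambda}(x,y)=(x+\Phi_{\lambda_1}(y),y)$, with $\Phi_s$ as in Lemma \ref{l:four}. This map also conjugates $f_{\beta,\lambda}$ to $T_\beta$, since $\alpha$ and $\beta$ have the same second coordinate. At these parameters the initial remainder in Step 2 vanishes. So $\Theta=\Id$ and $L=H_{\alpha,\lambda}$ there. As $\psi_0=0$, we find
\[
\frac{\partial J}{\partial\lambda_2}(s,0)=\int_{\T^2}\dot\psi\big(x+\beta_1+\Phi_s(y+\alpha_2)\big)\,\ex(-ax-ny)\,dx\,dy=\dot\psi_a\,c_n(s).
\]
Cauchy's inequality and Lemma \ref{l:four} now give $\eta_n\ge ce^{-n^2}$. By (1) and Landau's inequality $\max|P'|^2\le4\max|P|\max|P''|$ on $\R$, we conclude that
\begin{equation}\label{e:low}
\max_{\lambda\in K}\max_\R|P_{n,\lambda}|\ge ce^{-2n^2}.
\end{equation}

\medskip\noindent\textbf{Step 5: a lower bound at almost every real parameter.}
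The functions $V_n(\lambda)=n^{-3}\log\max_\R|P_{n,\lambda}|$ are negative and plurisubharmonic on the connected set $\Lambda_\rho$. By \eqref{e:low}, $\max_KV_n\to0$. We use the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}. It says that a sequence which is bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic $V$, and that $\limsup\max_KV_n\le\max_KV$ along it. Here $V\le0$ and $\max_KV=0$, so $V\equiv0$ by the maximum principle.

Replace $\mathcal N$ by an infinite subset such that $\sum_{n\in\mathcal N}\|V_n\|_{L^1(\Lambda_{\rho/2})}<\infty$. Then $\sum_{n\in\mathcal N}V_n$ is plurisubharmonic on $\Lambda_{\rho/2}$ and is not identically $-\infty$. Let $E(\alpha,1)$ be the set of $\lambda\in\Lambda$ where it equals $-\infty$. This is a pluripolar subset of $\R^p$, hence Lebesgue null. (Polar subsets of $\C$ have zero length, and the general case follows by Fubini's theorem and induction on $p$.) Outside this set $V_n(\lambda)\to0$, which proves (2).

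\medskip
For $i=2$, exchange the roles of the two coordinates and of $\phi$ and $\psi$. Only Step 4 uses the order of the two shears in \eqref{e:fam}. Now $\beta=(\alpha_1,\beta_2)$ and $(n,a)\in\mathcal R(\beta)$. The first component of \eqref{e:almost} shows that $J=\int_{\T^2}\phi_{\lambda_1}(L_2)\,\ex(-nx-ay)\,dx\,dy$ satisfies $|J|\le C\eta_n$. At $\lambda_1=0$ we have $L(x,y)=(x,y+\Psi_{\lambda_2}(x+\alpha_1))$, where $\Psi_s$ has mean zero and $\Psi_s(x+\alpha_1)-\Psi_s(x)=\psi_s(x)$. Therefore
\[
\Big|\frac{\partial J}{\partial\lambda_1}(0,s)\Big|=|\dot\phi_a|\,\Big|\int_0^1\ex\big(a\Psi_s(x)-nx\big)\,dx\Big| ,
\]
and Lemma \ref{l:four}, applied to $\psi$ and $\alpha_1$, gives \eqref{e:low} as before.
\end{proof}

\section{Proof of the main theorems}

All three theorems will follow from one proposition.

\begin{prop}\label{p:main}
For every shear family there is a Lebesgue null set $E\subset\Lambda$ with the following property. Let $\lambda\in\Lambda\setminus E$, let $0<\varepsilon<\frac12$, and let $O\subset U$ be an open set which meets $\mathcal A$.
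\begin{enumerate}
\item[(1)] There is $\omega\in O$ such that $f_{\omega,\lambda}$ is a Norton--Sullivan counter-example, with a semi-conjugacy to $T_\omega$ all of whose fibres are $\varepsilon$-dense.
\item[(2)] There is $\omega\in O$ such that $f_{\omega,\lambda}$ is minimal, uniquely ergodic and weakly mixing.
\end{enumerate}
\end{prop}

\begin{proof}
Take a countable dense subset of $\mathcal A$. Let $\mathcal A_0$ be the set of admissible vectors whose coordinates lie in the $\Q$-span of $1$ and of the coordinates of this subset. Then $\mathcal A_0$ is countable and dense in $\mathcal A$, and it is stable under the operation $\alpha\mapsto\alpha'$ of Lemma \ref{l:crucial}. Let $E$ be the union of the sets $E(\alpha,i)$ for $\alpha\in\mathcal A_0$ and $i=1,2$. We fix $\lambda\notin E$ and drop it from the notation.

Let $(\varphi_l)_{l\ge1}$ be a sequence of non-zero functions which is uniformly dense among the continuous functions of mean zero on $\T^2$. For $j\ge1$, let $\mathcal U_j$ be the set of $\omega\in U$ such that for each $l\le j$ there is $N$ with
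\[
\Big\|\frac1N\sum_{t=0}^{N-1}\varphi_l\circ f_\omega^t\Big\|_{C^0}<\frac1j .
\]
This set is open and contains $\mathcal A$. If $\omega\in\bigcap_j\mathcal U_j$, then Lebesgue measure is the only invariant probability of $f_\omega$. It has full support, so $f_\omega$ is also minimal.

\medskip\noindent\textbf{Proof of (1).}
Let $r_j=2^{-j}$. Let $e^{(j)}=e_1$ for even $j$ and $e^{(j)}=e_2$ for odd $j$. Consider the rectangles
\[
R_j(z)=z+[-r_j,r_j]\,e^{(j)}+[-r_{j+1},r_{j+1}]\,e^{(j+1)}.
\]
For $j\ge0$ we construct a vector $\omega_j\in\mathcal A_0$, a closed ball $O_j\subset O$ centred at $\omega_j$ of radius in $(0,r_j]$, and a map $H_j=H_{\omega_j}T_{b_j}$ with $b_j\in\R^2$. Note that $f_{\omega_j}H_j=H_jT_{\omega_j}$. We require:
\begin{enumerate}
\item[$(a1)_j$] $H_j(R_j(z))$ is $(1-r_{j+1})\varepsilon$-dense in $\T^2$ for every $z$;
\item[$(a2)_j$] if $j\ge1$, then $\|H_j^{-1}-H_{j-1}^{-1}\|_{C^0}\le2r_{j-1}$;
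\item[$(a3)_j$] if $j\ge1$, then $O_j\subset O_{j-1}\cap\mathcal U_j$.
\end{enumerate}
Take any $\omega_0\in\mathcal A_0\cap O$, a small ball $O_0$, and $b_0=0$. Then $(a1)_0$ holds because $R_0(z)$ covers $\T^2$.

Suppose that step $j$ is done. Apply Lemma \ref{l:crucial} to $\alpha=\omega_j$, with $e_i=e^{(j)}$. For large $n\in\mathcal N$, the oscillation of $P_n$ on $\R$ lies between $e^{-n^3}$ and $2e^{-cn}$. So $Q=\lfloor2r_j/\osc P_n\rfloor$ belongs to $[e^{\sqrt n},e^{n^4}]$, and $\osc(QP_n)=2r_j+o(1)$. Let $\mu_n$ be the midpoint of the range of $QP_n$, and put
\[
\omega_{j+1}=\alpha'(n,Q),\qquad b_{j+1}=b_j-\mu_nv_n,\qquad G=H_j^{-1}H_{j+1}.
\]
Since $k_n\cdot v_n=0$ and $v_n\to e^{(j)}$, we have, uniformly in $z$,
\begin{equation}\label{e:G}
G(z)=z+\pi_n(k_n\cdot z)\,e^{(j)}+o(1),
\end{equation}
where $\pi_n$ is a continuous $1$-periodic function with range $[-r_j,r_j]$. Now $\|H_{j+1}^{-1}-H_j^{-1}\|_{C^0}=\|G-\Id\|_{C^0}$, so $(a2)_{j+1}$ holds for large $n$.

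Let $z+se^{(j)}+te^{(j+1)}$ be any point of $R_j(z)$. The function $t'\mapsto\pi_n\big(k_n\cdot(z+t'e^{(j+1)})\big)$ has a period of at most $a/n$. It therefore takes the value $s$ at some $t'\in[-r_{j+1},r_{j+1}]$ with $|t'-t|\le a/n$. The point $z+t'e^{(j+1)}$ lies in $R_{j+1}(z)$. By \eqref{e:G}, every point of $R_j(z)$ is thus within $o(1)$ of $G(R_{j+1}(z))$, uniformly in $z$. As $H_j$ is uniformly continuous and $H_{j+1}=H_jG$, condition $(a1)_j$ implies $(a1)_{j+1}$ for large $n$. Finally, for large $n$ the vector $\omega_{j+1}$ lies in the interior of $O_j\cap\mathcal U_{j+1}$, so we can choose $O_{j+1}$ satisfying $(a3)_{j+1}$. This completes the induction.

By $(a3)$, the vectors $\omega_j$ converge to some $\omega\in O$, and $f_\omega$ is minimal and uniquely ergodic. By $(a2)$, the maps $H_j^{-1}$ converge uniformly to a continuous map $h$ with $h-\Id$ periodic. Passing to the limit in $H_j^{-1}f_{\omega_j}=T_{\omega_j}H_j^{-1}$ gives $hf_\omega=T_\omega h$. Let $z\in\T^2$, and let $B$ be a closed ball of radius $\varepsilon$. By $(a1)$ there are points $z_j\in B$ with $H_j^{-1}(z_j)\in R_j(z)$. Any accumulation point of $(z_j)$ lies in $B\cap h^{-1}(z)$. So every fibre is $\varepsilon$-dense. In particular $h$ is not injective, and Lemma \ref{l:nonconj} finishes the proof of (1).

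\medskip\noindent\textbf{Proof of (2).}
Let $\mathcal W_j$ be the open set of $\omega\in U$ such that for each $l\le j$ there is $N\geq j$ with
\begin{equation}\label{e:wm}
\frac1N\sum_{t=0}^{N-1}\big|\langle\varphi_l\circ f_\omega^t,\varphi_l\rangle\big|^2<\frac1j .
\end{equation}
By Wiener's lemma, the left side converges, as $N\to\infty$, to the sum of the squared atoms of the spectral measure of $\varphi_l$. So $f_\omega$ is weakly mixing if $\omega\in\bigcap_j\mathcal W_j$. By Baire's theorem in $\overline{\mathcal A_0}\cap U$, it suffices to show that every $\alpha\in\mathcal A_0$ is a limit of points of $\mathcal A_0\cap\mathcal W_j$.

Apply Lemma \ref{l:crucial} to $\alpha$, with $i=1$ and $Q=\lfloor e^{n^4}\rfloor$. For $\omega=\alpha'$, the limit of the left side of \eqref{e:wm} is the sum of the fourth powers of the moduli of the Fourier coefficients of $\varphi_l\circ H_{\alpha'}$. By Parseval's identity, it is enough to show that the largest of these coefficients tends to $0$ as $n\to\infty$. Approximate $\varphi_l\circ H_\alpha$ uniformly by trigonometric polynomials of mean zero, and use Lemma \ref{l:crucial}(3). It remains to prove the same for the functions $\ex(m\cdot z)\,\ex\big(sP_n(k_n\cdot z)\big)$, where $m\ne0$ is fixed and $s=Q\,m\cdot v_n$. Here $|s|\ge Q/n$ for large $n$, and we must show that
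\begin{equation}\label{e:osc}
\sup_{q\in\Z}\Big|\int_0^1\ex\big(sP_n(t)-qt\big)\,dt\Big|\longrightarrow0 .
\end{equation}

For large $n$ we have $|P_n''|,|P_n'''|\le1$ on $|\mathrm{Im}\,t|\le2$. Also $\max_\R|P_n''|\ge\max_\R|P_n|\ge e^{-n^3}$, since $P_n$ has mean zero. The function $I(y)=\int_0^1\log|P_n''(t+iy)|\,dt$ is even, convex and non-positive on $[-2,2]$. Apply the Poisson inequality in the annulus $\{|\mathrm{Im}\,t|<1\}/\Z$ at a real point where $|P_n''|$ is maximal. It gives $I(1)\ge-Cn^3$. By convexity, $I(0)\ge2I(1)-I(2)\ge-2Cn^3$. So the set of $t\in[0,1]$ with $|P_n''(t)|<|s|^{-1/6}$ has measure at most $12Cn^3/\log|s|$, which tends to $0$.

Cut $[0,1]$ into $\lceil|s|^{1/3}\rceil$ equal intervals. On each interval which is not contained in that set we have $|P_n''|\ge\frac12|s|^{-1/6}$. By van der Corput's lemma, its contribution to \eqref{e:osc} is at most $C|s|^{-5/12}$. These intervals contribute at most $C|s|^{-1/12}$ in total, and \eqref{e:osc} follows.
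\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fam}]
The maps \eqref{e:fam} form a shear family with $p=2$ and $U=\R^2$. Apply Lemma \ref{l:adm} and Proposition \ref{p:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bir}]
For $d=2$, take the map $f$ given by Theorem \ref{t:fam}(1) in case (M), with its semi-conjugacy $h$. For $d>2$, choose $\vartheta\in\R^{d-2}$ such that no $\ex(m\cdot\vartheta)$ with $m\in\Z^{d-2}\setminus\{0\}$ is one of the countably many $L^2$ eigenvalues of $f$. The map $f\times T_\vartheta$ is birational. Any invariant probability of it projects to Lebesgue measure on $\T^2$. The conditional expectation on $\T^2$ of a non-trivial character of $\T^{d-2}$ satisfies the eigenvalue equation for some such $\ex(m\cdot\vartheta)$, so it vanishes. Hence $f\times T_\vartheta$ is uniquely ergodic, and minimal. Now apply Lemma \ref{l:nonconj} to $h\times\Id$.
\end{proof}

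\begin{proof}[Proof of Theorem \ref{t:K3}]
We deform \eqref{e:bir} into a family of K3 automorphisms. We use two standard facts (see \cite{BHPV}). The minimal resolution of a double cover of $\PP^1\times\PP^1$ branched along a nodal curve of bidegree $(4,4)$ is a projective K3 surface. Every birational self-map of such a surface is an automorphism.

\medskip\noindent\textbf{The surfaces.}
For $t\in\R^2$ and small $\lambda\in\R^3$, consider the real trigonometric polynomials on $\T^2$
\begin{align*}
A&=\sin\pi x\,\big(\sin\pi(x-t_1)+\lambda_1\sin\pi(x-t_1-2y)\big),\\
B&=\sin\pi y\,\big(\sin\pi(y-t_2)+\lambda_2\sin\pi(y-t_2-2x)\big).
\end{align*}
In the variables $X=\ex(x)$, $Y=\ex(y)$, they are non-zero constant multiples of $\tilde A/XY$ and $\tilde B/XY$, where
\begin{align*}
\tilde A&=(X-1)\big(X(Y+\lambda_1)-\ex(t_1)Y(1+\lambda_1Y)\big),\\
\tilde B&=(Y-1)\big(Y(X+\lambda_2)-\ex(t_2)X(1+\lambda_2X)\big).
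\end{align*}
With $\phi_s$ of type (M), the function $A$ vanishes on the curves $x=0$ and $x=t_1+\phi_{\lambda_1}(y)$. Likewise $B$ vanishes on $y=0$ and $y=t_2+\phi_{\lambda_2}(x)$. The equation
\[
Z^2=1+\lambda_3AB
\]
defines a double cover of $\PP^1\times\PP^1$. It is branched along the curve $\Gamma$ of bidegree $(4,4)$ given by $X^2Y^2+\kappa\tilde A\tilde B=0$, where $\kappa=\lambda_3\,\ex(-(t_1+t_2)/2)/16$.

Suppose $\lambda_1\lambda_2\lambda_3\ne0$. On the line $Y=0$, the equation of $\Gamma$ restricts to $X^2(X-1)(1+\lambda_2X)=0$. On $X=0$ it restricts to $Y^2(Y-1)(1+\lambda_1Y)=0$. So the only possible singular point on these lines is $(0,0)$. There the quadratic part is $\kappa(\lambda_1X-\ex(t_1)Y)(\lambda_2Y-\ex(t_2)X)$, which gives a node because $|\lambda_1\lambda_2|<1$. The curve is invariant under $(X,Y)\mapsto(1/\bar X,1/\bar Y)$, so its only singular point on the two lines at infinity is a node at $(\infty,\infty)$. In $(\C^*)^2$ it is smooth, unless $-1/\lambda_3$ is one of the finitely many critical values of the Laurent polynomial $AB$.

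Let $\mathcal G$ be the set of $(t,\lambda)$ with $\lambda_1\lambda_2\lambda_3\ne0$ for which these two nodes are the only singularities. We have shown that $\mathcal G$ has full measure. It is open, because the two nodes stay in place and are non-degenerate critical points of the local equations. For $(t,\lambda)\in\mathcal G$, let $\Sigma$ be the resulting K3 surface, with the real structure $(X,Y,Z)\mapsto(1/\bar X,1/\bar Y,\bar Z)$. Its real locus consists of the two tori
\[
\Sigma_\pm=\big\{(x,y)\in\T^2,\ Z=\pm\sqrt{1+\lambda_3AB}\big\}.
\]

\medskip\noindent\textbf{The automorphisms.}
The projection to $Y$ is a fibration of $\Sigma$ by curves of genus one, with holomorphic differential $dx/Z$. The curves $x=0$ and $x=t_1+\phi_{\lambda_1}(y)$, lifted by $Z=1$, are two real algebraic sections. The fibrewise translation $g_1$ which takes the first to the second is birational, so it is a real automorphism of $\Sigma$. On $\Sigma_+$ it is given by $g_1(x,y)=(x',y)$, where
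\begin{equation}\label{e:abel}
\int_x^{x'}\frac{d\xi}{Z(\xi,y)}=\int_0^{t_1+\phi_{\lambda_1}(y)}\frac{d\xi}{Z(\xi,y)},\qquad Z=\sqrt{1+\lambda_3AB}.
\end{equation}
Define $g_2$ in the same way from the projection to $X$, and let $g=g_2g_1$. These maps preserve $dx\wedge dy/Z$. The involution $Z\mapsto-Z$ exchanges the two tori and conjugates each $g_j$ to $g_j^{-1}$. Hence it conjugates $g$ to $g_1g^{-1}g_1^{-1}$. So $g|_{\Sigma_-}$ is analytically conjugate to the inverse of $g|_{\Sigma_+}$, and it suffices to study $\Sigma_+$.

\medskip\noindent\textbf{The shear family.}
Formula \eqref{e:abel} and its analogue for $g_2$ define a lift $g_{t,\lambda}$ of a torus diffeomorphism for all small $\lambda$, whether or not $(t,\lambda)\in\mathcal G$. It is analytic in $(t,\lambda)$. For $\lambda_3=0$ it is the map \eqref{e:fam} of type (M), with $\alpha=t$. Let $\varrho$ be the probability density on $\T^2$ proportional to $1/Z$, and let $\bar\varrho(y)=\int_0^1\varrho(x,y)\,dx$. The diffeomorphism
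\[
D_{t,\lambda}(x,y)=\Big(\frac1{\bar\varrho(y)}\int_0^x\varrho(\xi,y)\,d\xi,\ \int_0^y\bar\varrho(\eta)\,d\eta\Big)
\]
has Jacobian $\varrho$, and is the identity when $\lambda_3=0$. So $D_{t,\lambda}\,g_{t,\lambda}D_{t,\lambda}^{-1}$ preserves area. Its mean displacement $\alpha(t,\lambda)$ is analytic, and equals $t$ when $\lambda_3=0$. By the inverse function theorem, $(t,\lambda)\mapsto(\alpha,\lambda)$ is an analytic change of coordinates near $[0,1]^2\times\{0\}$. In the coordinates $(\alpha,\lambda)$ we obtain a shear family with $p=3$ and $U=(0,1)^2$, and $\mathcal G$ is still open and of full measure.

By Lemma \ref{l:adm}, we may assume that $\mathcal A$ has positive measure. So there is a point $(\alpha,\lambda)\in\mathcal G$ with $\alpha\in\mathcal A$ and $\lambda\in\Lambda\setminus E$. Proposition \ref{p:main}, applied to $O=\{\omega\in U:(\omega,\lambda)\in\mathcal G\}$, gives both assertions of the theorem.
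\end{proof}

\end{document}
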